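\documentclass[envcountsame]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\D}[1]{\mathbf{D}_{#1}}
\newcommand{\C}[1]{\mathbf{C}_{#1}}
\newcommand{\gen}{\mathsf{gen}}
\newcommand{\Sub}{\mathsf{Sub}}
\newcommand{\md}{\mathsf{md}}
\newcommand{\core}{\mathsf{core}}
\newcommand{\inv}{\mathsf{inv}}
\newcommand{\Sat}{\mathsf{Sat}}
\newcommand{\dia}[1]{\langle #1\rangle}
\newcommand{\vp}{\varphi}
\newcommand{\CMAEL}{\textbf{CMAEL(CD)}}

\title{Tableau-based decision procedure of optimal complexity for every
choice of coalitional operators for common and distributed knowledge}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle
\pagestyle{plain}

\begin{abstract}
Ajspur, Goranko and Shkatov gave an exponential-time tableau procedure
for \CMAEL, the epistemic logic with common and distributed knowledge
for all coalitions. We determine when exponential time is needed. Order
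the operators by inclusion of their accessibility relations, and say
that three of them form a \emph{fork} if two are incomparable and lie
below the third. We give a tableau procedure that, on formulae of modal
depth $d\ge1$ over a fork-free set of operators of height $h$, ends
after at most $h(d-1)+1$ rounds of elimination. This bound is attained.
Consequently, fork-free formulae are decidable in polynomial space, for
any number of agents. Every fork makes satisfiability EXPTIME-complete,
with deterministic time complexity $2^{\Theta(n)}$, even for one atomic
proposition. We classify satisfiability as linear-time decidable or NP-,
PSPACE- or EXPTIME-complete for every finite set of operators, every
bound on the modal depth and every bound on the number of atoms. Under
complexity-theoretic hypotheses we also locate the boundaries of NP and
PSPACE for infinite sets of operators.
\end{abstract}
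\keywords{multiagent epistemic logic, satisfiability, tableau,
complexity classification}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Common knowledge and distributed knowledge are the basic notions of
group knowledge in the analysis of distributed and multiagent
systems~\cite{FHMV}. A given specification usually mentions only some
coalitions, and need not ascribe both kinds of knowledge to each of
them. This paper shows how the cost of testing a specification for
satisfiability depends on the operators that it uses.

\subsection{Coalitional epistemic logics and the cost of deciding them}

The logic \CMAEL\ has operators $\D A$ and $\C A$, for distributed and
common knowledge, for every coalition $A$. Ajspur, Goranko and
Shkatov~\cite{AGS} developed a sound and complete tableau procedure for
it. On a formula of length $n$ with $k$ agents their procedure takes
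$O(ckn\,2^{2ckn})$ steps, for a constant $c$. Since the full logic is
EXPTIME-complete, the bound cannot be replaced by a polynomial one. This
leaves open which of the many fragments of \CMAEL\ admit something
better.

Call a set of operators a \emph{signature}, and write $X\le Y$ if the
accessibility relation of $X$ is always included in that of $Y$. Two
features of a signature turn out to matter, besides being a chain under
$\le$. One is a \emph{fork}: two incomparable operators below a third.
The other is a \emph{covered} operator. This is an operator $\C A$ such
that every $a\in A$ is accounted for by another operator of the
signature, either $\D a$ or some $\C B$ with $a\in B$ and
$A\not\subseteq B$. We prove the following.

\begin{enumerate}
\item There is a tableau procedure for \CMAEL\ whose elimination phase
needs at most $h(d-1)+1$ rounds on fork-free formulae of modal depth
$d\ge1$, where $h$ is the size of the longest chain of operators
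(Theorem~\ref{thm:rounds}). The bound is attained for all $h$ and $d$.
Over any fork, exponentially many rounds can be needed.
\item For every finite signature, every bound $d$ on the modal depth and
every bound $v$ on the number of atoms, we determine the complexity of
satisfiability (Theorem~\ref{thm:class} and Table~\ref{tab}). The
EXPTIME-complete cases provably need time $2^{\Omega(n)}$.
\item For an arbitrary signature, over any number of agents,
satisfiability is in PSPACE if there is no fork and EXPTIME-complete
otherwise. Under the nondeterministic exponential time hypothesis we
also characterize membership in NP, and we show that infinite signatures
can have intermediate complexity (Theorem~\ref{thm:infinite}).
\item On the full logic the procedure runs in time
$2^m\cdot\mathrm{poly}(n)$, where $m\le n$ is the number of atoms and
modal subformulae (Proposition~\ref{prop:time}). A bound $2^{O(n)}$ is
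routine for procedures of this kind. The point here is the base $2$,
which is optimal under the strong exponential time hypothesis.
\end{enumerate}

\begin{table}[t]
\centering
\begin{tabular}{|l|c|c|c|}
\hline
 & $2\le d<\infty$ & $d=\infty$ & $d=\infty$\\
Signature & $v=\infty$ & $v=\infty$ & $v<\infty$\\
\hline
a chain & NP & NP & linear time\\
no fork, nothing covered, not a chain & NP & PSPACE & PSPACE\\
no fork, some operator covered & PSPACE & PSPACE & PSPACE\\
contains a fork & EXPTIME & EXPTIME & EXPTIME\\
\hline
\end{tabular}
\medskip
\caption{Satisfiability over a finite signature, with modal depth at
most $d$ and at most $v$ atoms. Each problem is complete for the class
shown, except the one decidable in linear time.}
\label{tab}
\end{table}

\subsection{Related work and comparison}

Our procedure eliminates types in the manner of Pratt~\cite{Pratt}. In
the terminology of~\cite{AGS} it is a maximal tableau. We turn tableaux
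into models by unravelling, as in~\cite{FHV,AGS,WA}. The new ingredient
is the analysis of how quickly the elimination converges. It applies to
common knowledge operators as well, although their eventualities may
need exponentially long paths to be fulfilled.

Several entries of Table~\ref{tab} are classical for particular
signatures. We have not found the general classification in the
literature. The closest earlier results are these:
\begin{itemize}
\item NP-completeness of $\mathbf{S5}$~\cite{Ladner},
PSPACE-completeness of multiagent $\mathbf{S5}$, and
EXPTIME-completeness once common knowledge of all agents is
added~\cite{HM};
\item Halpern's study of bounded depth and boundedly many atoms for
those same logics~\cite{Halpern};
\item Spaan's analysis of fusions and of the universal
modality~\cite{Spaan}, and Demri's analysis of bimodal logics in which
one relation includes the other~\cite{Demri};
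\item the bounds of Halpern and Shore for common knowledge, which do not
depend on the sizes of the coalitions~\cite{HS};
\item on the proof-theoretic side, the analytic cut property for
distributed knowledge of arbitrary coalitions~\cite{MLS}.
\end{itemize}

It is sometimes stated that satisfiability stays in PSPACE when the
operators $\D A$ are allowed for all coalitions and common knowledge is
excluded; see, for example, the conclusion of~\cite{HS}. For
$\mathbf{S5}$ this is true with two agents. With three it is false
unless $\mathrm{PSPACE}=\mathrm{EXPTIME}$, because
$\{\D a,\D{\{a,b\}},\D{\{a,c\}}\}$ is a fork. The mechanism, a
transitive super-relation acting as a universal modality, is familiar
from description logics~\cite{HoSa}.

Our lower bounds adapt known devices: the encodings of quantified
Boolean formulae and of alternating machines from~\cite{Ladner,FL}, the
replacement of atoms by variable-free formulae from~\cite{Halpern,CR},
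and the view of deterministic computation as undirected reachability
from~\cite{LP}.

\subsection{Structure of the paper}

Section~\ref{sec:syntax} fixes the logic and the order on its operators.
Section~\ref{sec:hintikka} introduces partial Hintikka structures and
converts them into models. The procedure is described in
Section~\ref{sec:tableau}. Section~\ref{sec:sc} proves it sound and
complete and bounds its number of rounds. Section~\ref{sec:complexity}
contains the complexity bounds and the classification, and
Section~\ref{sec:concl} says what remains open.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Syntax and semantics}\label{sec:syntax}

\subsection{Syntax}

Fix countable sets of \emph{atoms} and of \emph{agents}. A
\emph{coalition} is a finite non-empty set of agents. We treat both
kinds of group knowledge at once. An \emph{operator} $X$ is given by a
finite non-empty family $\gen(X)$ of coalitions, its \emph{generators},
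none of which includes another. The operators of \CMAEL\ are those with
\[
\gen(\D A)=\{A\},\qquad \gen(\C A)=\{\{a\}\mid a\in A\}.
\]
Thus $\C{\{a\}}=\D{\{a\}}$, which we write as $\D a$. The other
operators express the common distributed knowledge of Baltag and
Smets~\cite{BS}, and all our results hold for them too. Formulae are
given by
\[
\vp ::= p\mid\neg\vp\mid(\vp\wedge\vp)\mid X\vp .
\]
We use the usual Boolean abbreviations and put $\dia X\vp=\neg X\neg\vp$.
The set of subformulae of $\vp$ is $\Sub(\vp)$, and its modal depth is
$\md(\vp)$. In the length $|\vp|$, each atom or agent counts as one
symbol and coalitions are written out. For a tuple $\bar p$ of atoms,
let
\[
\inv(Y,\bar p)=\bigwedge_i\bigl((p_i\to Yp_i)\wedge(\neg p_i\to Y\neg p_i)\bigr).
\]

\subsection{Models}

A \emph{model} consists of a non-empty set of states, an equivalence
relation $R_a$ for each agent $a$, and a valuation of the atoms. For a
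coalition $B$ put $R_B=\bigcap_{a\in B}R_a$. For an operator $X$ let
$R_X$ be the least equivalence relation containing $R_B$ for every
$B\in\gen(X)$. The formula $X\vp$ is true at $s$ if $\vp$ is true
throughout the $R_X$-class of $s$. For $\D A$ and $\C A$ this is the
semantics of~\cite{AGS}.

\begin{definition}
A coalition \emph{preserves} an operator $Y$ if it includes a generator
of $Y$. We write $X\le Y$ if every generator of $X$ preserves $Y$.
\end{definition}

If $B$ preserves $Y$, then $R_B\subseteq R_Y$. If $X\le Y$, then
$R_X\subseteq R_Y$, and every coalition preserving $X$ preserves $Y$.
The relation $\le$ is a partial order; it is antisymmetric because no
generator of an operator includes another. In \CMAEL\ it is given by
\[
\D A\le\D B\iff B\subseteq A,\qquad
\D A\le\C B\iff A\cap B\ne\emptyset,
\]
\[
\C A\le\C B\iff A\subseteq B,
\]
and $\C A\le\D B$ holds only when $A=B$ is a singleton.

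All the models that we build come from trees. Given a tree whose edges
are labelled by coalitions, together with a valuation on its nodes, the
associated \emph{tree model} relates two nodes by $R_a$ if every label
on the simple path between them contains $a$.

\begin{lemma}\label{lem:tree}
Two nodes of a tree model are $R_X$-related iff every label on the
simple path between them preserves $X$.
\end{lemma}
\begin{proof}
Two nodes are $R_A$-related iff every label on the path between them
includes $A$. Hence the stated condition defines an equivalence relation
containing $R_A$ for each $A\in\gen(X)$, and so containing $R_X$.
Conversely, the ends of an edge whose label preserves $X$ are
$R_A$-related for some $A\in\gen(X)$. \qed
\end{proof}

\subsection{Signatures}

\begin{definition}
A \emph{signature} is a non-empty set $\Omega$ of operators. For a
coalition $B$, put $U(B)=\{Y\in\Omega\mid B\text{ preserves }Y\}$.
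\begin{enumerate}
\item A \emph{fork} is a triple $X,Y,Z\in\Omega$ such that $Y,Z\le X$
and $Y,Z$ are incomparable.
\item The \emph{height} of $\Omega$ is the supremum of the sizes of its
chains.
\item $X\in\Omega$ is \emph{covered} if, for every $B\in\gen(X)$, the
set $U(B)$ contains some $Y$ with $X\not\le Y$.
\end{enumerate}
\end{definition}

So $\Omega$ is fork-free iff the operators below any of its members form
a chain. The sets $U(B)$ are upward closed in $\Omega$, and
\begin{equation}\label{eq:up}
\bigcap_{B\in\gen(X)}U(B)=\{Y\in\Omega\mid X\le Y\}.
\end{equation}
Therefore $X$ is covered iff the family $\{U(B)\mid B\in\gen(X)\}$ has
no least member. In particular, $\D A$ is never covered, and a chain has
no covered operator. If $\Omega$ has no covered operator, neither does
any subsignature of $\Omega$.

\begin{example}
Write coalitions as strings. The signature $\{\D{ab},\D a,\C{ab}\}$ is a
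chain. The signatures $\{\D a,\D b,\D{ab}\}$ and $\{\C{ab},\C{bc}\}$ are
fork-free and have no covered operator. The signature
$\{\C{ab},\C{bc},\C{ac}\}$ is fork-free and all its operators are
covered. Each of $\{\C{ab},\D a,\D b\}$, $\{\D a,\D{ab},\D{ac}\}$ and
$\{\C{abc},\C{ab},\C{bc}\}$ is a fork.
\end{example}

For $d\in\{0,1,\dots,\infty\}$ and $v\in\{1,2,\dots,\infty\}$, let
$\Sat(\Omega,d,v)$ be the satisfiability problem for formulae over
$\Omega$ of modal depth at most $d$ that use only the first $v$ atoms.
An algorithm for it need only be correct on such formulae. Hardness
refers to polynomial-time many-one reductions.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Partial Hintikka structures}\label{sec:hintikka}

From here to the end of Section~\ref{sec:upper}, $\theta$ is the input
formula and $\Omega$ is a finite signature containing its operators.

\subsection{Types and Hintikka structures}

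\begin{definition}
A \emph{type} is a set $t\subseteq\Sub(\theta)$ such that, for formulae
in $\Sub(\theta)$: $\neg\vp\in t$ iff $\vp\notin t$;
$\vp\wedge\psi\in t$ iff $\vp,\psi\in t$; and $X\vp\in t$ implies
$\vp\in t$.

We write $t\sim_B u$ if the types $t$ and $u$ contain the same formulae
$Y\vp$ with $Y\in U(B)$. An \emph{$X$-path} is a non-empty finite
sequence of types in which each two consecutive members are
$\sim_B$-related for some $B\in\gen(X)$.
\end{definition}

The \emph{type of a state} of a model is the set of subformulae of
$\theta$ true there. Reversals and concatenations of $X$-paths are
$X$-paths. We use the next lemma without further mention.

\begin{lemma}
If $X\le Y$, then every $X$-path is a $Y$-path, and its members all
contain the same formulae $Y\vp$.
\end{lemma}
\begin{proof}
Each $B\in\gen(X)$ includes some $A\in\gen(Y)$. Then
$Y\in U(A)\subseteq U(B)$, so ${\sim_B}\subseteq{\sim_A}$. \qed
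\end{proof}

In our Hintikka structures a node answers only for a part of its type,
and this part may vary from node to node.

\begin{definition}
A \emph{partial Hintikka structure} is a directed graph whose arrows are
labelled by coalitions. Each node $x$ carries a type $t_x$ and a
subformula-closed set $\Gamma_x\subseteq\Sub(\theta)$, its \emph{scope}.
We require:
\begin{description}
\item[(H1)] if $x\xrightarrow{B}y$, then $t_x\sim_B t_y$, and $\Gamma_x$
and $\Gamma_y$ contain the same formulae $Y\vp$ with $Y\in U(B)$;
\item[(H2)] if $X\vp\in\Gamma_x\setminus t_x$, then a directed path,
possibly with no arrows and with all labels in $\gen(X)$, leads from $x$
to a node $y$ with $\vp\notin t_y$.
\end{description}
\end{definition}

\subsection{From Hintikka structures to models}

\begin{lemma}\label{lem:model}
For each node $x$ of a partial Hintikka structure there is a state of a
model whose type agrees with $t_x$ on $\Gamma_x$.
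\end{lemma}
\begin{proof}
The finite directed paths starting at $x$ form a tree with edges
labelled by coalitions. Let each path $\pi$ inherit the type $t_\pi$ and
the scope $\Gamma_\pi$ of its last node. Take the tree model in which
$p$ is true at $\pi$ iff $p\in t_\pi$. We show by induction on $\psi$
that, whenever $\psi\in\Gamma_\pi$, the formula $\psi$ is true at $\pi$
iff $\psi\in t_\pi$.

The atomic and Boolean cases are immediate. Let $\psi=X\vp$. By
Lemma~\ref{lem:tree} and (H1), every $\pi'$ in the $R_X$-class of $\pi$
has $X\vp\in\Gamma_{\pi'}$, and $t_{\pi'}$ agrees with $t_\pi$ on
$X\vp$. In particular, the induction hypothesis applies to $\vp$
throughout this class. If $X\vp\in t_\pi$, then $\vp\in t_{\pi'}$ for
all these $\pi'$, so $X\vp$ is true at $\pi$. If $X\vp\notin t_\pi$,
then (H2) gives an extension $\pi'$ of $\pi$ in the class with
$\vp\notin t_{\pi'}$, so $X\vp$ is false at $\pi$. \qed
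\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Tableau procedure for testing satisfiability}\label{sec:tableau}

\subsection{Overview of the procedure}

The procedure starts from all types and discards, round by round, those
that promise a counterexample which the remaining types cannot supply.
One rule serves for distributed and common knowledge alike. The
procedure does not have to be run by listing all types. If few rounds
suffice, the survival of a single type can be tested recursively, and
this is the source of our NP and PSPACE bounds.

\subsection{Construction and elimination phases}

\begin{definition}
A \emph{demand} of a type $t$ is a formula
$X\vp\in\Sub(\theta)\setminus t$. We also call it an \emph{$X$-demand}.
It is \emph{fulfilled} in a set $T$ of types if some $X$-path within $T$
leads from $t$ to a type not containing $\vp$. The set $T$ is
\emph{closed} if all demands of all its members are fulfilled in $T$.
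\end{definition}

The construction phase produces the set $T_0$ of all types. Each round
of the elimination phase applies the rule
\[
\textbf{(E)}\qquad
T_{i+1}=\{t\in T_i\mid\text{every demand of $t$ is fulfilled in }T_i\}.
\]
The sequence decreases to a limit $T_\infty$, the \emph{final tableau}.
This set is closed, and by induction every closed set is contained in
each $T_i$. So $T_\infty$ is the largest closed set. The final tableau
is \emph{open} if one of its types contains $\theta$. The \emph{number
of rounds} $r(\theta)$ is the least $i$ with $T_i=T_\infty$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Soundness and completeness}\label{sec:sc}

\subsection{Correctness of the final tableau}

\begin{theorem}\label{thm:correct}
A type belongs to $T_\infty$ iff it is the type of a state of some
model. Hence $\theta$ is satisfiable iff the final tableau is open.
\end{theorem}
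\begin{proof}
Suppose that $X\vp$ is false at a state $s$ of a model. Finitely many
steps along relations $R_B$ with $B\in\gen(X)$ lead from $s$ to a state
falsifying $\vp$. Since $R_B\subseteq R_Y$ for $Y\in U(B)$, the types of
the states visited form an $X$-path. So the types of the states of the
model form a closed set, and lie in $T_\infty$.

Conversely, take the members of $T_\infty$ as nodes, each with scope
$\Sub(\theta)$, and put $t\xrightarrow{B}u$ whenever $t\sim_B u$. This
is a partial Hintikka structure, and Lemma~\ref{lem:model} applies. \qed
\end{proof}

\subsection{Completeness after a bounded number of rounds}

In this subsection $\Omega$ is fork-free and has height $h$. We show
that a type which survives a few rounds is already the type of a state.

The idea is as follows. The operators below a given $Z$ form a chain, so
$h$ rounds suffice to meet all their demands simultaneously. A demand
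whose operator is not below $Z$ is postponed. We first take a step that
keeps the current type but leaves the current $R_Z$-class, after which
the deepest formulae $Z\vp$ can be dropped from the scope. Thus each
level of modal depth costs at most $h$ rounds.

\begin{definition}
A set $T$ of types is \emph{$Z$-closed} if every $Y$-demand with
$Y\le Z$ of every member of $T$ is fulfilled in $T$. Unions of
$Z$-closed sets are $Z$-closed, so each set $T$ has a largest $Z$-closed
subset, denoted $\core_Z(T)$.
\end{definition}

\begin{lemma}\label{lem:core}
$T_{i+h}\subseteq\core_Z(T_i)$ for all $Z\in\Omega$ and $i\ge0$.
\end{lemma}
\begin{proof}
Let $\rho\le h$ be the size of the chain $\{Y\in\Omega\mid Y\le Z\}$. We
prove $T_{i+\rho}\subseteq\core_Z(T_i)$ by induction on $\rho$. If
$\rho=1$, put $K_0=T_i$. Otherwise put $K_0=\core_{Z'}(T_i)$, where $Z'$
is the predecessor of $Z$ in the chain. In both cases
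$T_{i+\rho-1}\subseteq K_0\subseteq T_i$.

Let $t\in T_{i+\rho}$, and let $K$ be the set of types reachable from
$t$ by $Z$-paths within $K_0$. It suffices to show that $K$ is
$Z$-closed. Let $u\in K$. A $Y$-demand of $u$ with $Y<Z$ is fulfilled by
a $Y$-path within $K_0$. That path is a $Z$-path, so it lies in $K$. A
$Z$-demand of $u$ is also a demand of $t$. For $t$ it is fulfilled
within $T_{i+\rho-1}$, and hence within $K$. Prefixing a $Z$-path from
$u$ to $t$ fulfils it for $u$. \qed
\end{proof}

\begin{lemma}\label{lem:amalg}
Let $X\le Z$ and $t\in\core_Z(T)$. Then $t\in\core_X(T)$, and every type
reachable from $t$ by an $X$-path within $\core_X(T)$ belongs to
$\core_Z(T)$.
\end{lemma}
\begin{proof}
A $Z$-closed set is $X$-closed, which gives the first claim. Let $K$ be
the set of reachable types. We show that $K\cup\core_Z(T)$ is
$Z$-closed. Consider a $Y$-demand of some $u\in K$, with $Y\le Z$. Since
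there is no fork, $Y$ is comparable with $X$.

If $Y\le X$, the demand is fulfilled within $\core_X(T)$ by a $Y$-path.
This is an $X$-path, so it lies in $K$. If $X\le Y$, the demand is also
a demand of $t$, and the $X$-path from $u$ back to $t$ is a $Y$-path. We
follow it and then fulfil the demand within $\core_Z(T)$. \qed
\end{proof}

\begin{theorem}\label{thm:rounds}
Let $\Omega$ be fork-free of height $h$, and let $d=\md(\theta)\ge1$.
Then
\[
r(\theta)\le h(d-1)+1 .
\]
If $\Omega$ is a chain, then also $r(\theta)\le h$.
\end{theorem}
\begin{proof}
If $\Omega$ is a chain with top $Z$, then $\core_Z(T_0)=T_\infty$, and
Lemma~\ref{lem:core} gives the second claim.

For the first claim, put $i_0=0$ and $i_e=h(e-1)+1$ for $e\ge1$. Let
$W(0,Z)$ be the set of types whose $Z$-demands are all fulfilled in
$T_0$. For $e\ge1$ let $W(e,Z)=\core_Z(T_{i_e})$. Then
\begin{equation}\label{eq:W}
T_{i_e}\subseteq W(e-1,Z)\qquad\text{for all }e\ge1\text{ and }Z\in\Omega .
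\end{equation}
For $e=1$ this follows from rule (E), and for $e\ge2$ from
Lemma~\ref{lem:core}.

We define a partial Hintikka structure. Its nodes are the triples
$(t,e,H)$ such that $0\le e\le d$, $H\subseteq\Omega$, $t\in T_{i_e}$,
and $t\in W(e,Z)$ for every $Z\in H$. Such a node has type $t$ and scope
\[
\{\vp\in\Sub(\theta)\mid\md(\vp)\le e\}\ \cup\
\{Z\vp\in\Sub(\theta)\mid Z\in H,\ \md(\vp)=e\},
\]
which is subformula-closed. Between two nodes we put an arrow
$(t,e,H)\xrightarrow{B}(t',e',H')$ if $t\sim_B t'$ and
\[
(e',H')=\begin{cases}
(e,\,H\cap U(B))&\text{if }H\ne\emptyset,\\
(e-1,\,U(B))&\text{if }H=\emptyset.
\end{cases}
\]

To check (H1), note that a subformula $Y\vp$ is in the scope of
$(t,e,H)$ iff $\md(Y\vp)$ is at most $e+1$, when $Y\in H$, or at most
$e$, when $Y\notin H$. For $Y\in U(B)$ this threshold is the same at
both ends of an arrow labelled $B$.

We prove (H2) by lexicographic induction on $(e,|H|)$. Let $X\vp\notin t$
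be in the scope of the node $(t,e,H)$.

\smallskip\noindent\textbf{Case 1:} $H=\emptyset$. Then $e\ge1$. Take
any $B\in\gen(X)$. By \eqref{eq:W}, the triple $(t,e-1,U(B))$ is a node,
and an arrow labelled $B$ leads to it. By (H1) its scope contains
$X\vp$, so the induction hypothesis supplies the rest of the path.

\smallskip\noindent\textbf{Case 2:} $X\not\le Z$ for some $Z\in H$. Take
$B\in\gen(X)$ with $Z\notin U(B)$. The triple $(t,e,H\cap U(B))$ is a
node with a smaller third component, and we conclude as in Case~1.

\smallskip\noindent\textbf{Case 3:} $H\ne\emptyset$ and $X\le Z$ for all
$Z\in H$. Now $H\cap U(B)=H$ for every $B\in\gen(X)$. So it suffices to
fulfil the demand by an $X$-path all of whose members lie in $W(e,Z)$
for every $Z\in H$.

If $e\ge1$, the first claim of Lemma~\ref{lem:amalg} shows that the
demand is fulfilled within $\core_X(T_{i_e})$. By the second claim the
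fulfilling path is as required.

If $e=0$, then $X\in H$, because $X\vp$ is in the scope. So
$t\in W(0,X)$, and the demand is fulfilled by an $X$-path in $T_0$. Let
$u$ be on this path and let $Z\in H$. The type $u$ has the same
$Z$-demands as $t$ and is joined to $t$ by a $Z$-path. Since
$t\in W(0,Z)$, we get $u\in W(0,Z)$.

\smallskip
This proves (H2). For every $t\in T_{i_d}$, the triple $(t,d,\emptyset)$
is a node with scope $\Sub(\theta)$. By Lemma~\ref{lem:model}, $t$ is
the type of a state, so $t\in T_\infty$ by Theorem~\ref{thm:correct}.
\qed
\end{proof}

\subsection{Optimality of the number of rounds}

We now show that neither the bound $h(d-1)+1$ nor the hypothesis of
Theorem~\ref{thm:rounds} can be improved.

\begin{lemma}\label{lem:survive}
Let $\theta$ be unsatisfiable, and let $t_0,\dots,t_N$ be types with
$\theta\in t_0$. Suppose that, for each $i<N$, all demands of $t_i$ are
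fulfilled in $\{t_0,\dots,t_{i+1}\}$. Then $r(\theta)>N$.
\end{lemma}
\begin{proof}
By induction on $j\le N$ we have $t_0,\dots,t_{N-j}\in T_j$. Thus
$t_0\in T_N$, whereas $t_0\notin T_\infty$. \qed
\end{proof}

\begin{proposition}
For all $h,d\ge1$ there is a formula of depth $d$, over a fork-free
signature of height $h$, that needs exactly $h(d-1)+1$ rounds.
\end{proposition}
\begin{proof}
For $e\ge1$ and $1\le j\le h$, let $B^e_j=\{a_j,\dots,a_h\}$ if $e$ is
odd and $B^e_j=\{b_j,\dots,b_h\}$ if $e$ is even. Put
$Y^e_j=\D{B^e_j}$. These operators form two mutually incomparable
chains, each of the form $Y^e_1<\dots<Y^e_h$. Put
$\vp_1=\dia{Y^1_h}\bot$ and, for $e\ge2$,
\[
\vp_e=\dia{Y^e_h}l^e_h\wedge Y^e_h\Bigl((l^e_1\to\vp_{e-1})\wedge
\bigwedge_{j=2}^h\bigl(l^e_j\to\dia{Y^e_{j-1}}l^e_{j-1}\bigr)\Bigr),
\]
where the $l^e_j$ are distinct atoms. The formula $\vp_e$ has depth $e$.
It is unsatisfiable by induction, since any model of it contains a state
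satisfying $l^e_1$ and $\vp_{e-1}$.

Let $\theta=\vp_d$. Consider a path with $N=h(d-1)$ edges, made of
consecutive blocks numbered $e=d,\dots,2$. Block $e$ has edges labelled
$B^e_h,\dots,B^e_1$, in this order. In the tree model on this path, make
$l^e_j$ true only at the state entered by the $B^e_j$-edge of block $e$.
Evaluate $\Sub(\theta)$ in this model, but treat $\vp_1$ as an atom true
only at the last state, and $Y^1_h\neg\bot$ as its negation. This gives
types $t_0,\dots,t_N$.

Consecutive types are $\sim_B$-related for the label $B$ between them.
For the formula $Y^1_h\neg\bot$ this holds because the last label does
not preserve $Y^1_h$. By induction on $e$, the second conjunct of
$\vp_e$ belongs to all these types, and $\vp_e$ belongs to the first
type of block $e$. In particular $\theta\in t_0$.

So the only demands of $t_i$, for $i<N$, have the form
$Y^e_j\neg l^e_j$. By Lemma~\ref{lem:tree}, such a demand arises only on
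the segment that runs from the predecessor of the $l^e_j$-state to the
end of block $e$. It is fulfilled by one step forward, or by moving
backwards along that segment, or on the spot. Lemma~\ref{lem:survive}
and Theorem~\ref{thm:rounds} finish the proof. \qed
\end{proof}

\begin{proposition}
Over any fork there are formulae of depth $2$ and length $O(\ell)$ that
need at least $2^{\ell+1}-1$ rounds.
\end{proposition}
\begin{proof}
Let $Y,Z\le X$, with $Y,Z$ incomparable. Read $\bar p$ and $\bar q$ as
$\ell$-bit numbers, and let $\mathit{eq}$ and $\mathit{inc}$ say that
$\bar q=\bar p$ and $\bar q=\bar p+1$, without overflow. Both can be
written in length $O(\ell)$. For $\mathit{inc}$, say that the lowest
bits differ, that the bits in position $k+1$ differ iff
$p_k\wedge\neg q_k$, and that $p_k\wedge\neg q_k$ fails in the highest
position. The formula
\[
\theta=X\bigl(\inv(Y,\bar p)\wedge\inv(Z,\bar q)\wedge
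\dia Y\mathit{inc}\wedge\dia Z\mathit{eq}\bigr)
\]
is unsatisfiable. Indeed, if $\bar p$ takes the value $i$ in the
$R_X$-class of a state satisfying $\theta$, it also takes the value
$i+1$ there.

Let $t(i,j)$ be the type in which $\bar p=i$ and $\bar q=j$, the modal
subformulae of the two $\inv$ formulae have the values of their
arguments, $Y\neg\mathit{inc}$ and $Z\neg\mathit{eq}$ are false, and
$\theta$ is true. Choose $B\in\gen(Y)$ not preserving $Z$, and
$B'\in\gen(Z)$ not preserving $Y$. Then
$t(i,i)\sim_B t(i,i+1)\sim_{B'}t(i+1,i+1)$. In the sequence
\[
t(0,0),\ t(0,1),\ t(1,1),\ \dots,\ t(2^\ell-1,2^\ell-1),
\]
each demand of a type other than the last is fulfilled by that type or
by the next one. Now apply Lemma~\ref{lem:survive}. \qed
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Complexity of the procedure and its optimality}
\label{sec:complexity}

\subsection{Upper bounds}\label{sec:upper}

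Let $n=|\theta|$, and let $m$ be the number of distinct subformulae of
$\theta$ that are atoms or begin with an operator. There are at most
$2^m$ types. In Propositions~\ref{prop:time} and~\ref{prop:upper} the
operators are part of the input, so the bounds are uniform in the number
of agents.

We use the following result of Holm, de Lichtenberg and
Thorup~\cite{HLT}. In a graph with $N$ vertices, edge insertions, edge
deletions and connectivity queries can be handled deterministically in
amortized time $O(\log^2N)$ each.

\begin{proposition}\label{prop:time}
The final tableau can be computed in time $2^m\cdot\mathrm{poly}(n)$ on
a random access machine.
\end{proposition}
\begin{proof}
For each $X\vp\in\Sub(\theta)$ build an undirected graph. Its vertices
are the types not containing $X\vp$, one vertex for each $B\in\gen(X)$
and each $\sim_B$-class of such types, and a sink. Join each type to its
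classes, and join it to the sink if it does not contain $\vp$. The
demand $X\vp$ of $t\in T$ is fulfilled in $T$ iff $t$ is connected to
the sink once the types outside $T$ are removed. The graphs have total
size $2^m\cdot\mathrm{poly}(n)$.

In each graph, mark the vertices not connected to the sink. Whenever a
type is marked in some graph, delete its edges from all graphs, one at a
time. After each deletion, test whether the unmarked ends of the deleted
edge are still connected to the sink. If one is not, search its
component and mark it. In each graph, every vertex and edge is searched
at most once and every edge is deleted at most once. So the time bound
follows from~\cite{HLT}.

By induction, no member of $T_\infty$ is ever marked. At the end the
types marked in no graph form a closed set, which therefore equals
$T_\infty$. \qed
\end{proof}

Already for propositional formulae, a bound
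$(2-\varepsilon)^m\cdot\mathrm{poly}(n)$ would refute the strong
exponential time hypothesis~\cite{IP}.

\begin{proposition}\label{prop:upper}
\begin{enumerate}
\item Satisfiability of formulae whose operators form a fork-free set is
decidable in polynomial space.
\item If no operator of $\Omega$ is covered and a bound $r\ge r(\theta)$
is given, satisfiability of $\theta$ is decidable in nondeterministic
time $n^{O(r+1)}$.
\item Satisfiability of formulae of depth at most $1$ is in
$\mathrm{NP}$.
\end{enumerate}
\end{proposition}
\begin{proof}
1. A type is stored in $O(n)$ bits. Membership in $T_{i+1}$ is decided
by a test for membership in $T_i$ and by reachability tests in graphs
with vertex set $T_i$, whose edges are recognizable in polynomial time.
Savitch's algorithm performs these tests in polynomial space, calling
the test for $T_i$ as a subroutine. By Theorem~\ref{thm:rounds}, a
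recursion of depth $n^2$ decides membership in $T_\infty$. It remains to
try all types containing $\theta$.

2. By \eqref{eq:up}, each $X\in\Omega$ has a generator $B$ with
$U(B)=\{Y\in\Omega\mid X\le Y\}$. The ends of any $X$-path are then
$\sim_B$-related. So a demand that is fulfilled in a set is fulfilled
there in one step. A certificate for $t\in T_0$ is $t$ itself. A
certificate for $t\in T_{i+1}$ consists of one for $t\in T_i$ and, for
each demand, one for $u\in T_i$, where $u$ fulfils the demand in one
step. A certificate for membership in $T_r=T_\infty$ has at most
$(m+1)^r$ types, and can be guessed and checked.

3. We claim that $\theta$ is satisfiable iff there is a type
$t\ni\theta$ with the following property. For each demand $X\vp$ of $t$,
some valuation falsifies $\vp$ and satisfies every $\psi$ such that
$Y\psi\in t$ for some $Y\ge X$. This condition is in NP, and it is
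necessary because $X\le Y$ implies $R_X\subseteq R_Y$.

For sufficiency, build a tree with one branch from the root for each
demand $X\vp$. Label the edges of that branch by all the generators of
$X$ in turn. Give its leaf the valuation chosen for the demand, and give
all other nodes the valuation of $t$. By Lemma~\ref{lem:tree}, this leaf
is $R_Y$-related to the root iff $X\le Y$. Since $Y\psi\in t$ implies
$\psi\in t$, the root has type $t$. \qed
\end{proof}

\begin{proposition}\label{prop:linear}
Let $\Omega$ and $v$ be finite. If $d$ is finite or $\Omega$ is a chain,
then $\Sat(\Omega,d,v)$ is decidable in linear time.
\end{proposition}
\begin{proof}
It suffices to show that there are finitely many formulae up to
equivalence. The class of the input is then computed bottom-up from a
fixed finite table. For finite $d$ this follows by induction on $d$, as
in~\cite{Halpern}.

For a chain, with relations $R_1\subseteq\dots\subseteq R_h$, let
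$c_0(s)$ be the valuation at $s$, and put
\[
c_j(s)=\bigl(c_{j-1}(s),\ \{c_{j-1}(w)\mid s\,R_j\,w\}\bigr).
\]
Over all models, $c_h$ takes finitely many values. Suppose that
$c_h(s)=c_h(s')$, possibly in different models, and that $s\,R_j\,w$.
There is $w'$ with $s'\,R_j\,w'$ and $c_{j-1}(w')=c_{j-1}(w)$. For
$i\ge j$, the second components of $c_i(w)$ and $c_i(w')$ equal those of
$c_i(s)$ and $c_i(s')$, and so are equal. Hence $c_h(w)=c_h(w')$. Thus
equality of $c_h$ is a bisimulation for $R_1,\dots,R_h$, and $c_h(s)$
determines which formulae hold at $s$. \qed
\end{proof}

\subsection{Lower bounds}

We begin with the basic modal logic $\mathbf K$, whose formulae are
built from atoms, $\top$, $\neg$, $\wedge$ and $\Box$. Call a pair
$(\vp,\chi)$ of such formulae \emph{consistent} if, in some Kripke
model, $\vp$ holds somewhere and $\chi$ holds everywhere. We use two
classical facts. Satisfiability in $\mathbf K$ is
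PSPACE-hard~\cite{Ladner}. Every language decidable in deterministic
time $2^{O(n)}$ is accepted by an alternating machine in space
$O(n)$~\cite{CKS}. The next lemma is standard in substance
(cf.~\cite{FL,CR}). We prove it because we need the linear length.

\begin{lemma}\label{lem:K}
\begin{enumerate}
\item Satisfiability of variable-free $\mathbf K$-formulae is
$\mathrm{PSPACE}$-hard.
\item Let $L$ be decidable in time $2^{O(n)}$. From a word $x$ one can
compute in polynomial time a pair of variable-free $\mathbf K$-formulae
of length $O(|x|)$ that is consistent iff $x\in L$.
\end{enumerate}
\end{lemma}
\begin{proof}
We first show how to remove atoms $q_0,\dots,q_{k-1}$. Put
$\mu=\Diamond^{k+1}\top$ and
$\lambda_i=\Diamond^i\top\wedge\Box^{i+1}\bot$. Let ${}^\circ$ commute
with the Boolean connectives and satisfy $q_i^\circ=\Diamond\lambda_i$
and $(\Box\psi)^\circ=\Box(\mu\to\psi^\circ)$. We claim that
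$(\vp,\chi)$ is consistent iff
$(\mu\wedge\vp^\circ,\ \mu\to\chi^\circ)$ is.

Given a model for the second pair, restrict it to the points satisfying
$\mu$, and let $q_i$ hold where $\Diamond\lambda_i$ held. Given a model
for the first pair, add new points $e_k\to\dots\to e_0$. Give each old
point an arrow to $e_k$, and an arrow to $e_i$ whenever it satisfies
$q_i$. Then $\mu$ holds exactly at the old points, and $\lambda_i$ holds
only at $e_i$. This proves the claim. The length grows by a factor
$O(k+1)$. Taking $\chi=\top$ gives item~1. For item~2 it now suffices to
find a pair with a number of atoms that depends only on $L$.

Take a one-tape alternating machine for $L$ working in linear space. By
adding a step counter, we may assume that all its computations halt. We
may also assume that each configuration $c$ has two successors $c^0$ and
$c^1$, both equal to $c$ if $c$ is halting. Let $c_0$ be the initial
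configuration on $x$. Then $x\in L$ iff there is a set $\mathcal A\ni
c_0$ of reachable configurations, none of them rejecting, that contains
both successors of each universal member and some successor of every
other member.

Write configurations as words of length $N-1=O(|x|)$ over a fixed
alphabet, and let $\#$ be a new letter. There are fixed functions $f_0$
and $f_1$ such that each letter of $c^\beta$ is $f_\beta$ of the three
letters around the same position in $\#c\#$. Put
$f_\beta(\sigma,\#,\sigma'')=\#$. Our atoms are the letters and two
further atoms $b$ and $u$. If $\#c_0\#=\sigma_0\dots\sigma_N$, let
\[
\vp=\sigma_0\wedge\Box(\sigma_1\wedge\Box(\dots\wedge\Box\sigma_N)).
\]
Let $\chi$ be the conjunction of the following:
\begin{enumerate}
\item[(a)] $\Diamond\top$; exactly one letter holds; it does not contain
a rejecting state; and if it contains a universal state, then $u$ holds;
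\item[(b)] $\neg\#\to\bigl((b\to\Box b)\wedge(\neg b\to\Box\neg b)\wedge
(u\to\Box u)\bigr)$;
\item[(c)] $(\#\wedge u)\to(\Diamond b\wedge\Diamond\neg b)$;
\item[(d)] for all letters $\sigma,\sigma',\sigma''$, with $f_\beta$
short for $f_\beta(\sigma,\sigma',\sigma'')$,
\[
\sigma\to\Box\Bigl(\sigma'\to\Box\bigl(\sigma''\to
\Box^{N-1}((\neg b\to f_0)\wedge(b\to f_1))\bigr)\Bigr).
\]
\end{enumerate}
Both formulae have length $O(N)$.

Suppose that $(\vp,\chi)$ is consistent. By (b), (d) and induction,
every path of length $(j+1)N$ from a point satisfying $\vp$ spells a
word $\#c_0\#\dots\#c_j\#$. Here $c_{i+1}=c_i^\beta$, where $\beta$ is
the value of $b$ along $c_{i+1}$. Let $\mathcal A$ consist of the
configurations occurring in such words. By (a), none is rejecting and
every path can be extended. If $c_j$ is universal, then $u$ holds at the
final $\#$ by (a) and (b). By (c), both successors of $c_j$ then occur.
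Hence $x\in L$.

Conversely, given $\mathcal A$, take the points $(c,\beta,j)$ with
$c\in\mathcal A$, $\beta\in\{0,1\}$ and $1\le j\le N$. Such a point
carries the $j$-th letter of $c\#$. It satisfies $b$ iff $\beta=1$, and
$u$ iff $c$ is universal. Draw arrows from $(c,\beta,j)$ to
$(c,\beta,j+1)$ for $j<N$, and from $(c,\beta,N)$ to
$(c^\gamma,\gamma,1)$ whenever $c^\gamma\in\mathcal A$. Add a root
satisfying only $\#$, with an arrow to $(c_0,0,1)$. Then $\vp$ holds at
the root and $\chi$ holds everywhere. \qed
\end{proof}

\begin{proposition}\label{prop:fork}
\begin{enumerate}
\item If $\Omega$ is not a chain, then $\Sat(\Omega,\infty,1)$ is
$\mathrm{PSPACE}$-hard.
\item If $\Omega$ contains a fork, then $\Sat(\Omega,\infty,1)$ and
$\Sat(\Omega,2,\infty)$ are $\mathrm{EXPTIME}$-hard. Moreover, there is
$\varepsilon>0$ such that neither is decidable by a deterministic Turing
machine in time $O(2^{\varepsilon n})$.
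\end{enumerate}
\end{proposition}
\begin{proof}
Let $Y,Z\in\Omega$ be incomparable. Choose $B\in\gen(Y)$ not preserving
$Z$, and $B'\in\gen(Z)$ not preserving $Y$. Translate variable-free
$\mathbf K$-formulae by a map ${}^*$ that commutes with the Boolean
connectives and satisfies
\[
\top^*=\neg(p\wedge\neg p),\qquad
(\Box\psi)^*=Y\bigl(p\to Z(\neg p\to\psi^*)\bigr).
\]
We claim that $\vp$ is satisfiable iff $\vp^*$ is. We claim also that,
when $Y,Z\le X$, the pair $(\vp,\chi)$ is consistent iff
$\vp^*\wedge X\chi^*$ is satisfiable.

Given an epistemic model, draw an arrow from $s$ to $s'$ if
$s\,R_Y\,s''\,R_Z\,s'$ for some $s''$, where $p$ is true at $s''$ and
false at $s'$. In the resulting Kripke frame, $\psi$ holds exactly where
$\psi^*$ held. If $Y,Z\le X$, then each $R_X$-class is closed under
these arrows. This proves both claims from right to left.

Conversely, take a Kripke frame with $\vp$ true at some point, and
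unravel it into a tree from that point. Subdivide each arrow $x\to y$ by
a new node $[xy]$. Label the edge from $x$ to $[xy]$ by $B$, and the
edge from $[xy]$ to $y$ by $B'$. Make $p$ true exactly at the new nodes.
By Lemma~\ref{lem:tree}, the $R_Y$-class of $x$ consists of $x$ and the
nodes $[xy]$, and the $R_Z$-class of $[xy]$ is $\{[xy],y\}$. By
induction, $\psi^*$ holds at $x$, and likewise at each $[xy]$, iff
$\psi$ holds at $x$ in the frame. So $\vp^*$ holds at the root, and
$\chi^*$ holds everywhere if $\chi$ did. This proves the claims, and
item~1 follows from Lemma~\ref{lem:K}.

To reduce the depth, take an atom $q_\psi$ for each subformula $\psi$ of
$\vp^*$ or $\chi^*$. Let $\delta$ be the conjunction of the defining
equivalences
\[
q_{\neg\psi}\leftrightarrow\neg q_\psi,\quad
q_{\psi\wedge\psi'}\leftrightarrow(q_\psi\wedge q_{\psi'}),\quad
q_{Y\psi}\leftrightarrow Yq_\psi,\quad
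q_{Z\psi}\leftrightarrow Zq_\psi .
\]
Each $R_X$-class is closed under $R_Y$ and $R_Z$. Hence the formula
$q_{\vp^*}\wedge X(q_{\chi^*}\wedge\delta)$, of depth at most $2$, is
satisfiable iff $\vp^*\wedge X\chi^*$ is.

By Lemma~\ref{lem:K}, every language decidable in time $2^{O(n)}$ thus
reduces to both problems with only a linear increase in length. By
padding, these languages include EXPTIME-complete ones. By the time
hierarchy theorem, they also include one that is not decidable in time
$O(2^n)$. If its reduction has output length at most $cn$, then
$\varepsilon=1/(2c)$ is as required. \qed
\end{proof}

\begin{proposition}\label{prop:covered}
If $\Omega$ has a covered operator, then $\Sat(\Omega,2,\infty)$ is
$\mathrm{PSPACE}$-hard.
\end{proposition}
\begin{proof}
Let $X$ be covered. One operator for each generator of $X$ witnesses
this, so we may assume that $\Omega$ is finite. The finite family
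$\{U(B)\mid B\in\gen(X)\}$ has no least member. So it has two distinct
minimal members $U_1=U(B_1)$ and $U_2=U(B_2)$.

Fix a deterministic polynomial-space machine for a PSPACE-complete
language, in which halting configurations are their own successors. For
a given input, code its configurations by bit strings of polynomial
length. In polynomial time we can write propositional formulae
$\mathit{Init}(\bar p)$ and $\mathit{Acc}(\bar p)$ describing the
initial and the accepting configurations. We can also write a formula
$\mathit{Step}(\bar p,\bar q)$, saying that $\bar p$ is a configuration
and that $\bar q$ is either $\bar p$ or its successor. Let $\theta$ be
\[
\mathit{Init}(\bar p)\wedge\dia X\mathit{Acc}(\bar p)\wedge
X\Bigl(\mathit{Step}(\bar p,\bar q)\wedge
\bigwedge_{Y\in\Omega\setminus U_1}\!\!\inv(Y,\bar p)\wedge
\bigwedge_{Y\in\Omega\setminus U_2}\!\!\inv(Y,\bar q)\Bigr).
\]

Suppose that $\theta$ holds at $s$. Call a configuration \emph{good} if
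the run from it accepts. Throughout the $R_X$-class of $s$, $\bar p$ is
good iff $\bar q$ is. Consider an $R_B$-step in this class, with
$B\in\gen(X)$. For some $i\in\{1,2\}$ we have $U(B)\ne U_i$, and then
$U(B)\not\subseteq U_i$ by minimality. So the step stays in an
$R_Y$-class for some $Y\notin U_i$. It therefore leaves $\bar p$
unchanged if $i=1$, and $\bar q$ unchanged if $i=2$. It follows that
goodness is constant on the class. The class contains an accepting value
of $\bar p$, so the initial configuration is good.

Conversely, let $c_0,\dots,c_r$ be an accepting run. Take a path on
which $(\bar p,\bar q)$ has the values
\[
(c_0,c_0),\ (c_0,c_1),\ (c_1,c_1),\ (c_1,c_2),\ \dots,\ (c_r,c_r).
\]
Label its edges alternately by $B_2$ and $B_1$. Then $\bar p$ changes
only across $B_1$-edges, and $\bar q$ only across $B_2$-edges. By
Lemma~\ref{lem:tree}, $\theta$ holds at the first state. \qed
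\end{proof}

\subsection{Classification for finite signatures}

\begin{theorem}\label{thm:class}
Let $\Omega$ be a finite signature.
\begin{enumerate}
\item If $d$ and $v$ are finite, $\Sat(\Omega,d,v)$ is decidable in
linear time.
\item If $d\le1$ and $v=\infty$, it is $\mathrm{NP}$-complete.
\item In all other cases its complexity is as shown in Table~\ref{tab}.
\end{enumerate}
Each of the $\mathrm{EXPTIME}$-complete problems is decidable in time
$2^{O(n)}$ and, for some $\varepsilon>0$, not in time
$O(2^{\varepsilon n})$.
\end{theorem}
\begin{proof}
The linear-time cases are Proposition~\ref{prop:linear}. For $v=\infty$
all the problems contain propositional satisfiability, so they are
NP-hard. Item~2 follows from Proposition~\ref{prop:upper}(3).

The NP entries of the table concern fork-free signatures without covered
operators. In these entries Theorem~\ref{thm:rounds} bounds the number
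of rounds by a constant, so Proposition~\ref{prop:upper}(2) applies.

The PSPACE entries have their upper bound from
Proposition~\ref{prop:upper}(1). Their lower bound comes from
Proposition~\ref{prop:covered} in the first column. In the other two
columns it comes from Proposition~\ref{prop:fork}(1), since a signature
with a covered operator is not a chain.

The last row and the final claim follow from
Propositions~\ref{prop:time} and~\ref{prop:fork}(2). \qed
\end{proof}

\subsection{Infinite signatures}

One would like the same three classes to account for all signatures,
finite or not. They do not, under the \emph{nondeterministic exponential
time hypothesis} (NETH; cf.~\cite{CGI}). This states that, for some
$\varepsilon>0$, unsatisfiability of $3$-CNF formulae in $N$ variables
is not in nondeterministic time $O(2^{\varepsilon N})$. The boundaries
of NP and of PSPACE can nevertheless be located exactly. The one new
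source of hardness is the presence of long chains.

\begin{lemma}\label{lem:chain}
Let $Y_1>\dots>Y_h$, and let
$\Phi=\forall\bar x_1\exists\bar z_1\dots\forall\bar x_h\exists\bar z_h\,G$
be a closed quantified Boolean formula in which each $\bar x_j$ has at
most $\ell$ variables. One can construct a formula of depth at most $2$
over $Y_1,\dots,Y_h$ that is satisfiable iff $\Phi$ is true. The time
needed is $2^\ell$ times a polynomial in the lengths of $\Phi$ and of
the operators.
\end{lemma}
\begin{proof}
Take fresh atoms $l_0,\dots,l_h$. The formula is $l_0\wedge Y_1\chi$,
where $\chi$ is the conjunction of:
\begin{itemize}
\item $l_{j-1}\to\dia{Y_j}(l_j\wedge\bar x_j=\alpha)$, for $1\le j\le h$
and every assignment $\alpha$ to $\bar x_j$;
\item $\inv(Y_{j+1},\bar x_j\bar z_j)$, for $1\le j<h$;
\item $l_h\to G$.
\end{itemize}
Suppose that it holds at $s_0$. The existential player answers the
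$j$-th move $\alpha$ by passing from $s_{j-1}$ to an $R_{Y_j}$-related
state $s_j$ satisfying $l_j\wedge\bar x_j=\alpha$. She reads off
$\bar z_j$ there. For $j<h$, the states $s_j,\dots,s_h$ lie in one
$R_{Y_{j+1}}$-class. So the values chosen persist to $s_h$, where $G$
holds. Hence $\Phi$ is true.

Conversely, take the tree of a winning strategy, with one level for each
pair of moves. Make $l_j$ true exactly at level $j$. At each node give
the variables already played their values, and make the others false.
Label the edges into level $j$ by a generator of $Y_j$ that, if $j<h$,
does not preserve $Y_{j+1}$. By Lemma~\ref{lem:tree}, the formula holds
at the root. \qed
\end{proof}

\begin{theorem}\label{thm:infinite}
Let $\Omega$ be any signature, and let $2\le d\le\infty$.
\begin{enumerate}
\item $\Sat(\Omega,d,\infty)$ is in $\mathrm{PSPACE}$ if $\Omega$ is
fork-free, and is $\mathrm{EXPTIME}$-complete otherwise.
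\item It is in $\mathrm{NP}$ if $\Omega$ is a finite chain. It is also
in $\mathrm{NP}$ if $d$ is finite and $\Omega$ is fork-free, has finite
height and has no covered operator. Under NETH it is in $\mathrm{NP}$ in
no other case.
\item It is $\mathrm{PSPACE}$-hard if a chain of size $h$ in $\Omega$
can be produced in time polynomial in $h$.
\item Under NETH there is a signature of \CMAEL-operators for which it
is neither in $\mathrm{NP}$ nor $\mathrm{PSPACE}$-hard.
\end{enumerate}
\end{theorem}
\begin{proof}
Item~1 follows from Propositions~\ref{prop:time}, \ref{prop:upper}(1)
and~\ref{prop:fork}(2). The positive part of item~2 follows from
Theorem~\ref{thm:rounds} and Proposition~\ref{prop:upper}(2), applied to
the operators of the input.

In every other case, either the problem is PSPACE-hard by
Proposition~\ref{prop:fork} or~\ref{prop:covered}, or $\Omega$ has
infinite height. A PSPACE-hard problem in NP would refute NETH. So
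suppose that the height is infinite and that the problem is in
nondeterministic time $O(n^c)$. Fix any $h$ and a chain of size $h$.
Given a $3$-CNF formula $F$ in $N$ variables, split the variables into
$h$ blocks of size at most $\lceil N/h\rceil$. Apply
Lemma~\ref{lem:chain} with $G=\neg F$ and no existential variables. This
decides unsatisfiability of $F$ in nondeterministic time
$2^{cN/h}\,\mathrm{poly}(N)$. As $h$ was arbitrary, NETH fails.

Item~3 is Lemma~\ref{lem:chain} with $\ell=1$.

For item~4, take the chain
$\Omega=\{\D{\{a_1,\dots,a_{2^j}\}}\mid j\ge0\}$. By item~2 the problem
is not in NP. A formula of length $n$ contains at most $1+\log_2n$
distinct operators of $\Omega$. By Theorem~\ref{thm:rounds} and
Proposition~\ref{prop:upper}(2), the problem is in nondeterministic time
$n^{O(\log n)}$. If it were PSPACE-hard, the same kind of bound would
hold for unsatisfiability of $3$-CNF formulae, contradicting NETH. \qed
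\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Concluding remarks}\label{sec:concl}

The exponential running time of~\cite{AGS} is unavoidable whenever the
operators in use contain a fork, and can be replaced by polynomial space
whenever they do not. Common knowledge is neither necessary nor
sufficient for a fork. Without forks, its eventualities affect the
complexity class only through covered operators at bounded modal depth.

Our results leave the following open.
\begin{itemize}
\item We have not classified infinite signatures with a bounded number
of atoms. The statements that an infinite signature lies outside NP, or
has intermediate complexity, depend on NETH.
\item Our bounds are worst-case bounds, and we make no claim about
performance in practice. It would be useful to prove an analogue of
Theorem~\ref{thm:rounds} for the incremental tableau of~\cite{AGS}.
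\item The proofs rely on the symmetry of the accessibility relations.
The corresponding classifications for belief, and for knowledge without
negative introspection, require further arguments.
\end{itemize}

\end{document}
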